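\documentclass[12pt]{article}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\fe{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\fu{\mathfrak{u}}
\def\su{\mathfrak{su}}
\def\so{\mathfrak{so}}
\def\usp{\mathfrak{usp}}
\def\SU{\mathrm{SU}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\ch{\mathop{\mathrm{ch}}\nolimits}
\def\vev#1{\langle#1\rangle}
\def\un#1{\underline{#1}}
\def\cv#1#2{\overset{#1}{#2}}

\title{$E_8$ instantons on type-D ALE spaces\\ and six-dimensional quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 6d superconformal theories of M5-branes on the $E_8$ wall at a singularity of type D. We classify the homomorphisms from every binary dihedral group to $E_8$ by Kac labels in which some nodes are painted black, and give an algorithm that turns any such label into a quiver on the tensor branch. We prove, for all labels, that the quiver has the expected flavor symmetry and M5-brane charge, and that its anomaly polynomial equals the orbifold inflow formula.
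\end{abstract}

\tableofcontents

\section{Introduction and summary}

Small $E_8$ instantons on an orbifold $\bC^2/\Gamma$ give rise to 6d superconformal theories \cite{AM,DHTV}. In M-theory they are M5-branes at the intersection of the singularity with the $E_8$ wall, and the data are a charge $Q$ and a holonomy $\rho:\Gamma\to E_8$. In F-theory the same theories appear as quivers on the tensor branch. One would like to compute the quiver from $\rho$.

For $\Gamma=\bZ_k$ this was achieved by Mekareeya, Ohmori, Tachikawa and Zafrir \cite{MOTZ}, whose algorithm starts from the Kac label of $\rho$. They also inferred a formula for the anomaly polynomial from examples. Zhang \cite{Zhang} has since reproduced that formula from a fixed-point contribution to the inflow, and Baume, Bonori and Lawrie \cite{BBL} have interpreted it in terms of Higgs branch flows.

Much less is known for the other infinite series, the binary dihedral groups. Frey's results on the dihedral groups of orders 6 and 10 \cite{Frey} were matched with quivers in \cite{HMRV}. Frey and Rudelius \cite{FR} described the type-D quivers in general and conjectured that they classify the homomorphisms, possibly up to outer automorphism. They left the mathematical classification open even for the quaternion group. Bao, Mekareeya, Zafrir and Zhang \cite{BMZZ} recently found class S descriptions for a subset of these quivers and discussed holonomies that factor through abelian groups. They point out that their labels do not characterize the homomorphisms, and that no such labels were available.

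In this paper we treat type D for arbitrary order and arbitrary holonomy. There are three results.

First, we classify the holonomies (Theorem~\ref{thm1}). The Kac label of the cyclic subgroup of index two is supplemented by painting some of its zeros black, subject to a parity rule.

Second, we give an algorithm from painted labels to quivers (Theorem~\ref{thm2}). It reproduces the unbroken subalgebra of $\fe_8$ and reaches every quiver of the F-theory list. Apart from triality for $D_4$, it is one-to-one once a discrete $\theta$ angle is included. This makes the correspondence of \cite{FR} explicit for the whole D series.

Third, we prove that the anomaly polynomial of the quiver, for the R-symmetry, gravity and the flavor symmetry of the singularity, equals the inflow computed from the characters of $\rho$ (Theorem~\ref{thm3}).

The three theorems are statements about Lie groups, quivers and polynomials, and we prove them in full. That the quiver describes the M-theory system remains, as in type A, a physical identification, for which the theorems are the evidence. We do not treat type E. Nor do we give class S descriptions, which according to \cite{BMZZ} do not seem to exist for every type-D quiver.

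\paragraph{Organization of the paper:}
The holonomies are classified in Sec.~\ref{sec:geom}. Sec.~\ref{sec:6d} contains the algorithm and Sec.~\ref{sec:anom} the anomaly matching. Each of these sections states its result before deriving it. Examples are collected in Sec.~\ref{sec:ex}.

\paragraph{Summary of notations:}
\begin{itemize}
\item For even $k\ge4$, the binary dihedral group of order $2k$ is
\begin{equation}
\Gamma=\vev{a,b\mid a^k=1,\ b^2=a^{k/2},\ bab^{-1}=a^{-1}}.
\end{equation}
Its singularity has type $D_{k/2+2}$ and carries $\so(k+4)$.
\item The affine $E_8$ diagram is the chain $1,2,3,4,5,6,4',2'$ with the node $3'$ attached to $6$. The mark $d_i$ is the numeral in the name of the node. The simple roots obey $\sum d_i\alpha_i=0$ and generate the self-dual lattice $\Lambda$.
\item A Kac label $\un n$ consists of integers $n_i\ge0$ with $\sum d_in_i=k$. It defines $w\in\Lambda$ by $\vev{w,\alpha_i}=n_i-k\delta_{i1}$. Each element of $E_8$ of order dividing $k$ is conjugate to $e^{2\pi iw/k}$ for exactly one label \cite{Kac}.
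\item $\cv{\fg}{n}$ is a $-n$ curve with gauge algebra $\fg$. We have $\usp(2)=\su(2)$, and $\usp(0)$ on a $-1$ curve is the E-string.
\end{itemize}

\section{Geometric preliminaries}
\label{sec:geom}

\subsection{Painted Kac labels}

For a proper subset $I$ of the nodes, let $\Phi_I$ be the root system it generates, $\beta_I$ the sum of its positive roots, and $w_I$ the longest element of its Weyl group. A \emph{painted Kac label} is a Kac label $\un n$ together with a set $I$ of \emph{black} nodes, on which $n_i=0$, such that
\begin{itemize}
\item[(P1)] each connected component of $I$ has type $A_1$, $D_4$, $D_6$, $D_8$, $E_7$ or $E_8$;
\item[(P2)] $n_j\equiv\vev{\beta_I,\alpha_j}$ mod 2 for every node $j$.
\end{itemize}
The second condition is automatic at black nodes. At a white node $j$ it says that $n_j$ has the parity of the number of adjacent isolated black nodes, with two corrections: a $D_6$ component flips the parity at $2'$, and an $E_7$ component flips it at $2$.

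Let $\sigma$ be the outer automorphism $(a,b)\mapsto(a,ab)$ of $\Gamma$. It is induced by an isometry of $\bC^2/\Gamma$, so $\rho$ and $\rho\circ\sigma$ define the same M-theory system.

\begin{theorem}\label{thm1}
\emph{(a)} Homomorphisms $\rho:\Gamma\to E_8$, up to conjugation and $\sigma$, are in bijection with painted Kac labels. Here $\un n$ is the Kac label of $\rho(a)$.

\emph{(b)} A painted label represents two conjugacy classes if the nodes $1,3,5,3'$ are all black, and one otherwise.

\emph{(c)} The painted subdiagram $J=\{i\mid n_i=0\}$ is the Satake diagram of a real semisimple Lie algebra. Its maximal compact subalgebra is the subalgebra of $\fe_8$ unbroken by $\rho$.
\end{theorem}

Explicitly, each component of $J$ contributes as follows, where $D_2$ means the two tips of a fork:
\begin{equation}
\begin{array}{c|l|l}
\text{component}&\text{black nodes}&\text{unbroken algebra}\\\hline
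A_{m-1}&\text{none};\ \text{alternate ($m$ even)}&\so(m);\ \usp(m)\\
D_m&D_{2\delta};\ \text{alternate ($m$ even)}&\so(m+2\delta)\oplus\so(m-2\delta);\ \fu(m)\\
E_6&\text{none};\ D_4&\usp(8);\ \ff_4\\
E_7&\text{none};\ \{3,5,3'\};\ D_4;\ E_7&\su(8);\ \so(12)\oplus\su(2);\ \fe_6\oplus\fu(1);\ \fe_7\\
E_8&\text{none};\ D_4;\ E_8&\so(16);\ \fe_7\oplus\su(2);\ \fe_8
\end{array}\label{satake}
\end{equation}

Two numbers derived from the painting will be needed. Put $\epsilon=1$ if node $1$ is an isolated black node and $\epsilon=0$ otherwise. Put $\kappa=(|\Phi_I|+2|I|)/4$, so that $A_1$, $D_{2\delta}$, $E_7$, $E_8$ contribute $1$, $2\delta^2$, $35$, $64$ to $\kappa$. The adjoint character $\chi_\rho$ and the instanton number then satisfy
\begin{align}
\tfrac12\bigl(\chi_\rho(b)+\chi_\rho(ab)\bigr)&=4\kappa-8,\label{trace}\\
\int\tr F\wedge F&\equiv\frac\epsilon2-\frac{\vev{w,w}}{4k}\pmod 1.\label{CS}
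\end{align}

\subsection{Derivation of the classification}

It is natural to embed the cyclic subgroup first, as suggested in \cite{HMRV,FG}. The remaining generator then acts as an involution of the centralizer, and we have to keep track of its square, as in the theory of strong real forms \cite{ABV}.

We use the classification of involutions by Satake diagrams \cite{Araki,Helminck} in the following form. For a compact semisimple Lie algebra with Dynkin diagram $J$, the automorphisms $\theta$ with $\theta^2=1$, up to inner conjugation, correspond bijectively to pairs $(I,\tau)$. Here $I\subset J$, and $\tau$ is a diagram automorphism with $\tau^2=1$ that acts on $I$ as $-w_I$. One requires $\vev{\beta_I,\alpha_j}$ to be even whenever $j\notin I$ and $\tau(j)=j$. A representative acts as $-w_I\tau$ on the Cartan subalgebra and trivially on the subalgebra generated by $I$. Its $-1$ eigenspace in the Cartan subalgebra is maximal abelian in its full $-1$ eigenspace.

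\paragraph{The involution:}
Fix $A=\rho(a)=e^{2\pi iw/k}$ in the maximal torus $T$. Its centralizer $H$ is connected, since $E_8$ is simply connected, and has simple roots $J$. We must classify, up to conjugation by $H$, the elements $B$ with $BAB^{-1}=A^{-1}$ and $B^2=A^{k/2}$.

Let $\omega\in E_8=\mathrm{Aut}(\fe_8)$ be the Chevalley involution, which inverts $T$. Every element of $\omega T$ squares to one. The first condition on $B$ says that $B\in\omega H$. The second implies that $\theta=\mathrm{Ad}\,B$ squares to one on $H$. An involution is induced by an element of $\omega H$ exactly when $-w_I\tau$ differs from $-1$ by a Weyl group element, that is, when $\tau=1$. Then $w_I=-1$ on $I$, which is (P1).

\paragraph{The square:}
Given such a $\theta$, the element $B\in\omega H$ inducing it is unique up to the center $Z$ of $H$. Let $\phi:\SU(2)\to H$ be the principal homomorphism into the subgroup generated by $I$, with cocharacter $\beta_I$. It commutes with $A$ and $B$. Regarding $b$ as the Weyl reflection in $\SU(2)$, we see that $\phi(b)$ acts on $T$ as $w_I$. Hence $B\phi(b)\in\omega T$, and
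\begin{equation}
B^2=\phi(b)^{-2}=e^{\pi i\beta_I}.
\end{equation}
Since $A^{k/2}=e^{\pi iw}$, the relation $B^2=A^{k/2}$ holds if and only if $w-\beta_I\in2\Lambda$. By self-duality this is (P2). For $j\in J$, (P2) is the evenness condition on a Satake diagram. So every $\rho$ determines a painted label, and every painted label occurs.

The unbroken algebra is the fixed algebra of $\theta$. The center of $H$ is inverted and does not contribute to it. This proves (c).

\paragraph{The central ambiguity:}
The homomorphisms with a given label are represented by $(A,tB)$ with $t\in Z$. Conjugation by $t$ sends $B$ to $t^2B$, so only the class of $t$ in $Z/Z^2$ matters. This group is dual to the elements of order at most two in $\Lambda/\bZ J$. It is therefore trivial unless all $d_j$ with $j\notin J$ are even. In that case it has order two and is detected by the character $\sum_{j\notin J}(d_j/2)\alpha_j$, whose value on $A$ is $-1$. Thus $A$ always generates $Z/Z^2$, and the label determines $\rho$ up to $B\mapsto AB$. This proves (a).

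The pairs $(A,B)$ and $(A,AB)$ are conjugate if and only if $A=h\theta(h)^{-1}$ for some $h\in H$. By the Cartan decomposition, any element of this form is conjugate in $H$ into the torus $T_-=\exp(2\pi iI^\perp)$, and every element of $T_-$ has this form. As $A$ is central, the condition is $A\in T_-$.

The characters trivial on $T_-$ are generated by the $\alpha_i$ with $i\in I$ and by $\mu=\sum_{j\notin I}(d_j/e)\alpha_j$, where $e=\gcd\{d_j\mid j\notin I\}$. If $e=1$, then $\mu\in\bZ I$ and $A\in T_-$. If $e>1$, then node $1$ is black and $\mu(A)=\exp(2\pi i/e)\ne1$. Moreover $B$ fixes $\mu$ and inverts $A$, which forces $e=2$. So $e>1$ exactly when all nodes with odd marks are black, proving (b).

\subsection{Characters and the instanton number}

The element $B$ exchanges the eigenspaces of $A$ with inverse eigenvalues, and $1+A$ kills the eigenvalue $-1$. The left side of \eqref{trace} is therefore the trace of $\theta$ on the Lie algebra of $H$. The Cartan subalgebra contributes $2|I|-8$ and the fixed roots contribute $|\Phi_I|$, which gives \eqref{trace}.

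The instanton number modulo one is the pullback of the generator of $H^4(BE_8,\bZ)$ to $H^4(B\Gamma,\bZ)=\bZ_{2k}$. Let $P\supset\Gamma$ be the normalizer of the maximal torus of $\SU(2)$. Since $BP$ is an $\mathbb{RP}^2$ bundle over $B\SU(2)$, the two spaces have the same $H^4$. A homomorphism that extends to $P$ with cocharacter $\mu$ therefore has instanton number $-\vev{\mu,\mu}/4k$ modulo one, in the sign convention of \cite{MOTZ}.

This applies to $\phi|_\Gamma$, with $\mu=\beta_I$. It also applies to $\gamma\mapsto\rho(\gamma)\phi(\gamma)$, with $\mu=w+\beta_I\in2\Lambda$, because $B\phi(b)$ is an involution inverting $T$. By the K\"unneth formula for $\Gamma\times\SU(2)$ the invariants of $\rho$ and $\phi$ add. The invariant of $\rho$ is thus $-\vev{w,w}/4k-\vev{w,\beta_I}/2k$. Finally, $-\vev{w,\beta_I}/k$ is the coefficient of $\alpha_1$ in $\beta_I$. It is $0$ if node $1$ is white, $1$ if it is isolated and black, and $14$ if it lies in a black $D_8$. This gives \eqref{CS}.

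\section{Six-dimensional description}
\label{sec:6d}

\subsection{The shape of the quiver}
\label{sec:shape}

The quivers that F-theory provides for our system \cite{HMRV,FR,BMZZ} consist of a \emph{head} followed by a \emph{tail}
\begin{equation}
\cv{\usp(u(x_1)-4)}{1}\quad\cv{\so(u(x_1+1)+4)}{4}\quad\cv{\usp(u(x_1+2)-4)}{1}\quad\cdots\quad\cv{\so(k+4)}{4}\quad\cv{\usp(k-4)}{1}\quad[\so(k+4)].\label{tail}
\end{equation}
We label the curves of the tail by $x=x_1,x_1+1,\dots,L$ and encode the ranks in a function $u(x)$. The head is one of
\begin{equation}
\cv{\usp}{1}\ \cv{\so}{4}\ \cv{\usp}{1},\qquad
\cv{\usp}{1}\ \cv{\fg}{3},\qquad
\cv{\fg'}{2},\qquad
1\ \cv{\su(2)}{2}\ \cv{\fg''}{3},\qquad
1\ \,2\ \cv{\su(2)}{2}\ \cv{\fg_2}{3}.\label{heads}
\end{equation}
Here $\fg$ is $\su(3)$, $\fg_2$ or $\so(7),\dots,\so(12)$; $\fg'$ is trivial, $\su(m)$, $\fg_2$ or $\so(7),\dots,\so(13)$; and $\fg''$ is $\fg_2$ or $\so(7)$. The tail is attached to the $-4$ curve of the first head and to the rightmost curve of the others. We call this the \emph{last} curve of the head and give it the position $\xi=x_1-1$.

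Anomaly cancellation fixes the total matter of each gauge algebra:
\begin{itemize}
\item $\usp(m)$ on a $-1$ curve has $m+8$ fundamentals.
\item $\su(m)$ on a $-2$ curve has $2m$ fundamentals, and $\su(3)$ on a $-3$ curve has none.
\item $\so(m)$ on a $-n$ curve has $m-4-n$ vectors, and spinors of total dimension $16(4-n)$.
\item $\fg_2$ on a $-n$ curve has $10-3n$ copies of the $\mathbf 7$.
\item An empty $-2$ curve carries one hypermultiplet, which becomes a half-doublet of an adjacent $\su(2)$.
\end{itemize}
By the \emph{list} we mean all quivers \eqref{tail}, \eqref{heads} in which this matter accommodates the bifundamentals, the neighbors of each E-string embed in $\fe_8$ with index one, and an empty $-2$ curve meets at most $\su(2)$.

\subsection{The algorithm}

We first convert $\un n$ into eight or nine numbers $\lambda_1\ge\lambda_2\ge\dots\ge0$. We call them the positions of \emph{branes}, since they play the role of the D8-branes in the type IIA constructions \cite{BK,HZ,CHS}. The flavor positions used in \cite{BMZZ} are similar.

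Let $\nu=n_{3'}-n_{4'}-2n_{2'}$, and set
\begin{equation}
\begin{aligned}
\nu\le0:&\quad \lambda_8=\tfrac12|n_{4'}-n_{3'}|,\quad\lambda_7=\tfrac12(n_{4'}+n_{3'}),\\
\nu>0:&\quad \lambda_9=\nu/3,\quad\lambda_8=\lambda_9+n_{2'},\quad\lambda_7=\lambda_8+n_{4'},
\end{aligned}
\end{equation}
with $\lambda_i=\lambda_{i+1}+n_i$ for $i\le6$. The tail is given by
\begin{equation}
u(x)=k-\sum_i\max(\lambda_i-x,0).\label{u}
\end{equation}
The points of $\lambda_1+\epsilon+2\bZ$ are \emph{$\usp$ sites}, and the other points of $\lambda_1+\bZ$ are \emph{$\so$ sites}. The end $L$ is any $\usp$ site with $L>\lambda_1$; it fixes the number of M5-branes. We write $u(0)=2\ell$, and $r$ for the number of nonzero $\lambda_i$.

The head and $x_1$ are given by the first of the following cases that applies.
\begin{enumerate}
\item $n_j=0$ for all $j\ne1,2$, and either $n_2=0$ or node $3$ is black. Then
\begin{equation}
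\begin{array}{c|c|c|l|c}
&n_2&I\setminus\{1\}&\text{head}&x_1\\\hline
\text{1a}&0&\emptyset&\cv{\usp(4)}1\ \cv{\so(7)}3&4\\
\text{1b}&0&D_4&1\ \cv{\su(2)}2\ \cv{\so(7)}3&4\\
\text{1c}&0&E_8&1\ \,2\ \cv{\su(2)}2\ \cv{\fg_2}3&4\\
\text{1d}&1&\{3,5,3'\}&\cv{\usp(2)}1\ \cv{\so(7)}3&3\\
\text{1e}&1&E_7&1\ \cv{\su(2)}2\ \cv{\fg_2}3&3\\
\text{1f}&\ge2&\{3,5,3'\}&\cv{\usp(2)}1\ \cv{\so(8)}3&3\\
\text{1g}&\ge2&E_7&1\ \cv{\su(2)}2\ \cv{\so(7)}3&3
\end{array}
\end{equation}
The $\so(7)$ couples to its neighbors through spinors. The $\so(8)$ couples to its two neighbors through different eight-dimensional representations.

\item $\nu\le0$, node $2'$ is white, and the $\usp$ sites are even. Let $D_{2\delta}$ be the black fork containing $3'$ and $4'$, with $\delta=0$ unless both are black. Then $x_1=2$ and the head is
\begin{equation}
\cv{\usp(2\ell_+)}1\quad\cv{\so(N)}4\quad\cv{\usp(2\ell_-)}1,\qquad\ell_\pm=\frac{\ell-2\pm\delta}2,\quad N=2\ell+r+4.\label{fork}
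\end{equation}
Negative ranks are read as in the formal quivers of \cite{MRT}. Each curve of negative rank is deleted, and the self-intersection of the central curve is raised by one. If $\ell_-=-2$, we also replace $\so(8)$, $\so(7)$, $\so(6)$ by $\so(7)$, $\fg_2$, $\su(3)$, the vector of $\so(8)$ becoming the spinor of $\so(7)$.

\item $\nu\le0$, node $2'$ is white, and the $\usp$ sites are odd. Then $x_1=1$ and the head is $\cv{\su(\ell+2)}2$.

\item $\nu\le0$ and node $2'$ is black. Then $x_1$ is the smallest positive $\usp$ site. For $x_1=\frac12$ the head is an empty $-2$ curve. For $x_1=\frac32$ it is $\cv{\so(7)}2$, coupled to the tail through spinors.

\item $\nu>0$. Again $x_1$ is the smallest positive $\usp$ site. For $x_1=\frac23$, $\frac43$, $2$ the head is respectively an empty $-2$ curve, $\cv{\fg_2}2$, and $\cv{\so(13)}2$.
\end{enumerate}

\begin{theorem}\label{thm2}
\emph{(a)} The algorithm assigns a quiver of the list to every painted label and every allowed $L$. All quivers of the list arise.

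\emph{(b)} For $k\ge6$ the quiver determines the painted label, except in Case 2 with $\lambda_8>0$. There exactly two labels give each quiver, one for each sign of $n_{4'}-n_{3'}$.

\emph{(c)} The flavor algebra of the quiver is the sum of $\so(k+4)$ and the subalgebra of $\fe_8$ unbroken by $\rho$.
\end{theorem}

\subsection{Labels versus quivers}

Here we prove (a) and (b).

\paragraph{Coordinates:}
For eight branes, let $t=1$ if $n_{3'}>n_{4'}$ or if $4'$ is black and $3'$ is white, and let $t=0$ otherwise. Take $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$ for $i\le6$. Take $(\alpha_{3'},\alpha_{4'})=(\mathbf e_7-\mathbf e_8,\mathbf e_7+\mathbf e_8)$ if $t=0$, and the opposite order if $t=1$. One finds $n_{2'}=\ell+t\lambda_8$ and $u(0)=\min(2n_{2'},-\nu)\ge0$.

For nine branes, identify the chain $1,\dots,6,4',2'$ with the roots $\mathbf e_i-\mathbf e_{i+1}$ of $\su(9)$. Then $n_{3'}=\lambda_7+\lambda_8+\lambda_9$ and $u(0)=0$. In both descriptions
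\begin{equation}
w=\lambda-k\,\mathbf e_1.\label{wlambda}
\end{equation}

\paragraph{The parity rule:}
In Case 1 the paintings are read off from \eqref{satake}. Outside it, call the branes $i,i+1$ a \emph{pair} if $\mathbf e_i-\mathbf e_{i+1}$ is an isolated black node that is not part of a black $D_2=\{3',4'\}$.

At the node $\mathbf e_i-\mathbf e_{i+1}$, condition (P2) says that $\lambda_i-\lambda_{i+1}$ is odd exactly when just one of the two branes belongs to a pair. Equivalently, \emph{paired branes sit at $\so$ sites and all others at $\usp$ sites}.

For nine branes, the only other condition is at $3'$. It says that $3x$ is even at the $\usp$ sites, which gives the three options of Case 5.

For eight branes, the condition at $\mathbf e_7+\mathbf e_8$ says that the $\lambda_i$ are integers if $2'$ is white and half-odd if it is black. The latter is Case 4, where $t=\ell=0$. If $2'$ is white, its own condition reads $\ell+t\lambda_8\equiv\delta+t$ mod 2 when the eighth brane is paired, and $\ell+t\lambda_8\equiv\delta$ otherwise. In Case 2 this is $\ell\equiv\delta$, so the $\ell_\pm$ are integers, and $t$ is free when $\lambda_8>0$. In Case 3 the branes at the origin are paired, so $\delta=0$, and the condition fixes $t\equiv\ell$.

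\paragraph{The output belongs to the list:}
The italicized rule shows that $u$ is even at $\usp$ sites. Using $k\ge4$, one has $u(x_1)\ge4$: the only ways to violate this in Cases 2 and 3 are $(\ell,r)=(0,1)$ and $(0,2)$ respectively, and these belong to Case 1.

After the bifundamentals are removed, the number of fundamental or vector half-hypermultiplets left at a site of the tail is
\begin{equation}
2u(x)-u(x-1)-u(x+1)=\#\{i\mid\lambda_i=x\}.\label{left}
\end{equation}
At an E-string, the same count shows that its neighbors fit in $\so(16)$. The matter content in Sec.~\ref{sec:shape} shows that \eqref{left} also counts the unused copies of the representation through which the last curve of the head couples to the tail.

In Case 2, the two $\usp$ algebras have
\begin{equation}
4\ell_\pm+16-N=8-r\pm2\delta\ge0\label{leftfork}
\end{equation}
half-hypermultiplets left. Since $N\ge6$, we get $\ell_-\ge-2$. Moreover $N\le12$ if $\ell_-=-1$ and $N\le8$ if $\ell_-=-2$. The rank $\ell_+$ is negative only for $\ell_+=\ell_-=-1$. Finally $N\ge8$ if $\ell_-\ge0$, and $N=6$ occurs only for $(\ell_+,\ell_-)=(-1,-1)$ and $(0,-2)$. So the rule for negative ranks always yields a head in \eqref{heads}.

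\paragraph{The inverse:}
Take a quiver of the list. Once its head is assigned to a case, \eqref{left} recovers the remaining brane positions. Their number is right because the slope of $u$ falls to zero. There is an even number of them at each $\so$ site, which fixes the pairs. In Case 2, \eqref{fork} recovers $\ell,\delta,r$, and \eqref{leftfork} leaves room for the black fork. By the parity analysis these data come from a painted label, unique up to the free choice of $t$.

Every head in \eqref{heads} occurs in some case. Those that occur more than once are assigned as follows.
\begin{itemize}
\item An empty $-2$ curve is followed by $\usp(0)$ in Case 4 and by $\usp(2)$ in Case 5.
\item A head ending in $\so(7)$ has one version with $u(\xi)=4$ and one with $u(\xi)=3$. The first applies when the tail gauges spinors. The second applies when the tail gauges a vector or begins with $\usp(0)$.
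\item The head $\cv{\su(4)}2$ has $u(\xi)=4$ in Case 3. It also appears as $\so(6)$ in Case 2, where the tail begins with $\usp(0)$.
\item The head of Case 1f appears in Case 2 only when $k=4$.
\end{itemize}
If $u(\xi)=4$ and the tail begins with $\usp(0)$, then $u$ is already constant and $k=4$. Hence the assignment is unique for $k\ge6$.

It remains to check that an E-string at $x_1$ allows nothing beyond \eqref{left}. The largest $\so(M)$ commuting in $\fe_8$ with the trivial algebra, $\su(2)$, $\su(3)$, $\su(4)$, $\fg_2$, $\so(7)$, $\so(8)$ has $M=16$, $12$, $10$, $10$, $9$, $9$, $8$, and larger algebras leave no room for $\so(8)$. These are the bounds $M\le12-u(\xi)$ given by \eqref{left} with the assignment above. This proves (a) and (b).

\subsection{The flavor symmetry}

To prove (c) we use the standard rules collected in \cite[Sec.~2.1]{FR}. Unused hypermultiplets give their usual flavor algebras, and an E-string gives the commutant of its neighbors. For $\cv{\su(2)}2$ the symmetry is $\so(7)$. An empty $-2$ curve gives $\su(2)$ unless this is gauged. Each $\su(m\ge3)$ with matter removes one $\fu(1)$ \cite{AFHRZ}.

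A stack of $m$ branes at a positive position gives a component $A_{m-1}$ of $J$. It is white at a $\usp$ site and alternately painted at an $\so$ site. By \eqref{satake} it contributes $\so(m)$ or $\usp(m)$, in agreement with \eqref{left}. We compare the rest of $J$ with the head.

\begin{itemize}
\item In Case 1 both sides give $\so(16)$, $\fe_7\oplus\su(2)$, $\fe_8$ for 1a, 1b, 1c. They give $\so(12)\oplus\su(2)$ for 1d and 1f, and $\fe_7$ for 1e and 1g.

\item In Case 2 with $\ell>0$, the diagram $D_{8-r}$ gives $\so(8-r+2\delta)\oplus\so(8-r-2\delta)$, as does \eqref{leftfork}. For $\ell_-=-1$ the second summand is $\so(12-N)$, the symmetry of the spinors on the $-3$ curve. For $\ell_-=-2$ it is trivial.

\item In Case 2 with $\ell=0$, node $2'$ joins the diagram, unless $r=8$ and $t=1$. For $\delta=0$ and $r=2,\dots,8$ we get $\su(8)$, $\usp(8)$, $\usp(4)^2$, $\usp(4)$, $\fu(2)$, $\so(2)$, $\so(2)$. These are the symmetries of the spinors of $\so(r+4)$ on a $-2$ curve. For $r=8$ the two half-spinors are taken to have equal chirality if $t=0$. If $t=1$ they are taken to be opposite, and the $\so(2)$ is absent on both sides.

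For $\delta=2$ and $r=2,3,4$ we get $\fe_6\oplus\fu(1)$, $\ff_4$, $\so(9)$. These are the commutants of $\su(3)$, $\fg_2$, $\so(7)$ in $\fe_8$, with the $\fu(1)$ supplied by the E-string at $x_1$.

\item In Case 3 with $\ell>0$ we get $\fu(8-r)$. The quiver has $8-r$ unused flavors and one more $\fu(1)$ from the link to the tail, and one $\fu(1)$ is anomalous.

For $\ell=0$ and $r=4,6,8$ we get $\so(7)\oplus\su(2)$, $\su(2)^2$, $\so(2)$. These are the commutants of $\usp(r-4)$ in $\so(7)$, with an extra $\su(2)$ from the E-string when $r=4$.

\item In Case 4 the black node $2'$ gives $\su(2)$. It is the symmetry of the empty $-2$ curve or of the single vector of $\so(7)$. In Case 5 nothing remains on either side.
\end{itemize}
This completes the proof of Theorem~\ref{thm2}.

\subsection{The discrete $\theta$ angle}

The exception in Theorem~\ref{thm2}(b) is the type-D counterpart of the $\theta$ angle found in \cite{MOTZ}. Such pairs of type-D theories were observed in \cite{BMZZ}. By \eqref{leftfork}, $\lambda_8>0$ is precisely the condition that neither $\usp$ algebra of the fork has unused flavors. The parity element of $\mathrm O(N)$ then flips both $\theta$ angles, so their difference cannot be removed.

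For $\ell_\pm=-1$ this datum becomes the relative chirality of the two spinors of $\so(12)$, where the flavor symmetry forces equal chiralities for $t=0$. We accordingly assign equal angles to $t=0$ in general. For $\ell_\pm\ge0$ the invariants computed in this paper do not test this last assignment.

\section{Anomalies and the inflow}
\label{sec:anom}

\subsection{The matching formula}

Write $c=c_2(R)$, $p=p_1(T)$ and $p_2=p_2(T)$. Consider a finite subgroup of $\SU(2)$ of order $g$, with ADE algebra $\fg$ and Euler number $\chi=\mathrm{rank}\,\fg+1-1/g$. The inflow away from the fixed point on the wall is \cite{OSTY,MOTZ}
\begin{equation}
I_{\rm bulk}=\frac{g^2Q^3}6c^2-\frac{gQ^2}2cI_4+Q\Bigl(\frac12I_4^2-I_8\Bigr)+(I_4-gQc)J_4-\frac12I_{\rm vec}(\fg),
\end{equation}
where $I_{\rm vec}$ is the anomaly of a vector multiplet and
\begin{equation}
I_4=\frac{p-2c}4,\qquad I_8=\frac{p_2-cp-p^2/4}{48},\qquad J_4=\frac\chi{48}(4c+p)+f,\qquad f=\frac14\mathrm{Tr}F_\fg^2.
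\end{equation}
To this we add the fixed-point term of the gaugino, gravitino and dilatino on the wall,
\begin{equation}
I_{\rm fix}=\frac1{2g}\sum_{\gamma\ne1}\left[\hat A(T)\,\frac{\chi_\rho(\gamma)+\frac12\bigl(\ch T-2+\chi_{\mathbf 2}(\gamma)\ch R\bigr)}{\ch R-\chi_{\mathbf 2}(\gamma)}\right]_8.\label{fix}
\end{equation}
Here $\chi_{\mathbf2}$ is the defining character, $\ch R=2-c+c^2/12$, and $\ch T=6+p+(p^2-2p_2)/12$. For cyclic groups this fixed-point prescription is due to Zhang \cite{Zhang}. We apply it to our non-abelian $\Gamma$ with no adjustable constant.

\begin{theorem}\label{thm3}
For every painted label and every $L$, the anomaly polynomial of the quiver in the backgrounds of $\SU(2)_R$, gravity and $\so(k+4)$ is $I_{\rm bulk}+I_{\rm fix}$, with
\begin{equation}
Q+\frac\chi2=\frac{L-\lambda_1+k}2+2-\frac{\vev{w,w}}{4k}.\label{Q}
\end{equation}
\end{theorem}

In M-theory $Q+\chi/2$ is the instanton number \cite{MOTZ}. Since $L-\lambda_1\equiv\epsilon$ mod 2, the fractional part of \eqref{Q} is exactly the one required by \eqref{CS}.

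For the proof we introduce
\begin{equation}
U(x)=1+\int_0^xu(x')\,dx',\qquad y(x)=U(x)+\tfrac12u(x),\qquad m(x)=u(x)-u(x-1).
\end{equation}
As $u$ is linear between sites, we also have $y(x-1)=U(x)-\frac12u(x)$ at every site. By \eqref{u} and \eqref{wlambda}, equation \eqref{Q} is equivalent to
\begin{equation}
z:=gQ=U(L)+k-\tfrac12.\label{z}
\end{equation}
We reduce both sides to three numbers, compare each with its type-A counterpart, and then prove the type-A identity.

\subsection{Reduction to three numbers}

Let $I_{\rm hyp}=(7p^2-4p_2)/5760$ and $\Omega=c^2/24+cp/48$. At $F_\fg=0$ both sides will take the form
\begin{equation}
d\,I_{\rm hyp}-v\,\Omega+s\,c^2.
\end{equation}

\paragraph{The quiver:}
We follow \cite{OSTY,Int}. A hypermultiplet contributes $I_{\rm hyp}$, a vector $-I_{\rm hyp}-\Omega$, and a tensor $29I_{\rm hyp}+\Omega-p^2/32$. The Green--Schwarz term is found by blowing down $-1$ curves one at a time. Each curve starts with the \emph{charge} $h^\vee$, or $1$ if it is empty. Blowing down a curve of charge $Y$ contributes $\frac12(Yc-p/4)^2$ and adds $Y$ to the charges of its neighbors. Therefore
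\begin{equation}
d=n_H-n_V+29n_T,\qquad v=n_V+\sum(12Y-1),\qquad s=\sum\tfrac12Y(Y+1).\label{dvs}
\end{equation}

We blow down the $\usp$ curves of the tail first, then the head, and then the $\so$ curves from left to right. The curve at a $\usp$ site $x$ has charge $u(x)/2-1$, and the curve at $x-1$ ends up with charge $U(x)$. The second statement propagates along the tail, because
\begin{equation}
U(x+2)-U(x)=\bigl(\tfrac12u(x)-1\bigr)+\bigl(u(x+1)+2\bigr)+\bigl(\tfrac12u(x+2)-1\bigr).
\end{equation}
It holds at $x_1$ provided the head alone gives its last curve the charge $y(\xi)+1$. We check this below.

\paragraph{The flavor terms:}
The background $F_\fg$ shifts the last two Green--Schwarz classes by $-f$ and couples to $k/2-2$ hypermultiplets in the vector representation. The quiver thus contains
\begin{equation}
f^2+\frac{pf}2-\Bigl(U(L)+\frac k2-1\Bigr)cf+\frac{k-4}{48}\bigl(\tr F^4+2pf\bigr).
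\end{equation}
The corresponding terms of $I_{\rm bulk}$ are
\begin{equation}
(I_4-zc)f+\frac{k-4}{48}\tr F^4+f^2+(k+2)\Bigl(\frac{cf}2+\frac{pf}{24}\Bigr).
\end{equation}
They agree by \eqref{z}. From now on $F_\fg=0$.

\paragraph{The inflow:}
Define
\begin{equation}
e_j=\frac1{2g}\sum_{\gamma\ne1}\frac1{(2-\chi_{\mathbf2}(\gamma))^j},\qquad
\eta_j=\frac1{2g}\sum_{\gamma\ne1}\frac{\chi_\rho(\gamma)-248}{(2-\chi_{\mathbf2}(\gamma))^j},\qquad
C=\frac{\dim\fg-1+1/g}2,
\end{equation}
and recall that $\chi=24e_1$. We expand the denominator of \eqref{fix} in $c$, and use $cI_4=12\Omega-c^2$ and $\frac12I_4^2-I_8=30I_{\rm hyp}-5\Omega+c^2/3$. The result is
\begin{equation}
\begin{aligned}
d&=30z/g+\eta_1+372e_1+C,\\
v&=(6z^2+5z)/g+24ze_1+2\eta_2+480e_2-16e_1-C,\\
s&=z(z+1)(z+2)/(6g)-ze_1+\eta_3+252e_3-3e_2-e_1.
\end{aligned}\label{inflow}
\end{equation}

\subsection{From type D to type A}

Let $\Delta$ denote twice the triple $(d,v,s)$ of type D minus that of type A.

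\paragraph{The inflow:}
We compare $\rho$ with its restriction to $\bZ_k$, at equal $z$. The $k$ elements outside $\bZ_k$ have $\chi_{\mathbf2}=0$. Half of them are conjugate to $b$ and half to $ab$. By \eqref{trace},
\begin{equation}
2e_j^D-e_j^A=2^{-j-1},\qquad2\eta_j^D-\eta_j^A=2^{1-j}(\kappa-64),\qquad2C^D-C^A=\tfrac72k+6.
\end{equation}
Equations \eqref{z} and \eqref{inflow} then give
\begin{equation}
\Delta_{\rm inflow}=\Bigl(\tfrac72k+35+\kappa,\ \ 6U(L)+\tfrac52k-17+\kappa,\ \ \tfrac14\bigl(\kappa-U(L)-k-3\bigr)\Bigr).\label{target}
\end{equation}

\paragraph{The type-A quiver:}
Let $x_0$ be the fractional part of $\lambda_1$. In our variables, the quiver that \cite{MOTZ} associates to $\un n$ has a $-1$ curve at $x_0$, followed by $\cv{\su(u(x))}2$ for $x=x_0+1,\dots,L$. The curve at $x$ is blown down with charge $y(x)$. The first curve and its contribution are
\begin{equation}
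\begin{array}{c|c|c}
x_0&\text{algebra}&(d,v,s)\\\hline
0&\usp(2\ell)&\bigl(2\ell^2+15\ell+29,\ 2\ell^2+13\ell+11,\ \frac12(\ell+1)(\ell+2)\bigr)\\
1/3&\su(3)&(57,43,6)\\
1/2&\su(4)\text{ with a }\mathbf 6&(68,62,10)\\
2/3&\su(6)\text{ with }\frac12\mathbf{20}&(94,106,21)
\end{array}\label{first}
\end{equation}
and each later curve adds
\begin{equation}
\bigl(um+30,\ \ u^2-2+12y,\ \ \tfrac12y(y+1)\bigr).\label{Astep}
\end{equation}

\paragraph{Induction along the tail:}
Cut both quivers after the site $x$, keeping all hypermultiplets carried by the retained curves. If $x$ is an $\so$ site, omit in both quivers the summand of the curve at $x$ from the two sums in \eqref{dvs}. Call the resulting difference $\Delta(x)$.

Let $\kappa(x)$ be $\kappa$ minus the number of pairs at positions greater than $x$. At an $\so$ site put
\begin{equation}
K(x)=\kappa(x-1)+\tfrac12m(x)=\kappa(x+1)+\tfrac12m(x+1).
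\end{equation}
The two expressions agree because each pair at $x$ lowers the slope by two. We claim that, with all functions evaluated at $x$,
\begin{align}
\Delta(x)&=\Bigl(\tfrac72u+35+\kappa,\ \ 6U+\tfrac52u-17+\kappa,\ \ \tfrac14(\kappa-U-u-3)\Bigr)&&\text{at $\usp$ sites},\label{sp}\\
\Delta(x)&=\Bigl(35-\tfrac72u+K,\ \ 6y+\tfrac12u-4+K,\ \ \tfrac14(K-y+\tfrac12u-3)\Bigr)&&\text{at $\so$ sites}.\label{so}
\end{align}

An $\so$ curve adds $\frac12(u+4)(m-7)+29$ to $d$ and $\frac12(u+4)(u+3)$ to $n_V$. A $\usp$ curve adds $\frac12(u-4)(m+7)+29$ to $d$ and $\frac12(u-4)(u-3)$ to $n_V$. At a $\usp$ site we also add the charges $u/2-1$ and $U$ in type D, and $U\pm u/2$ in type A. Hence
\begin{equation}
\Delta(x)-\Delta(x-1)=
\begin{cases}
(4m-7u,\ 7u+13,\ 0)&\text{at $\so$ sites},\\
(7u-4m,\ 5u-13,\ -u/2)&\text{at $\usp$ sites}.
\end{cases}
\end{equation}
These increments turn \eqref{sp} into \eqref{so} and \eqref{so} into \eqref{sp}. It remains to start the induction.

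\paragraph{The head in Case 2:}
Treat the two $\usp$ curves of \eqref{fork} as a single site at $x=0$. Their fundamentals have total dimension $u(0)-4$, and their total charge is $\ell=U(0)+u(0)/2-1$, just as for a site of the tail. Using the first row of \eqref{first} for $\ell_+$, $\ell_-$ and $\ell$, we find
\begin{equation}
\Delta(0)=\bigl(7\ell+35+2\delta^2,\ \ 5\ell-11+2\delta^2,\ \ \tfrac12(\delta^2-\ell-2)\bigr).
\end{equation}
This is \eqref{sp}, since $\kappa(0)=2\delta^2$.

The rule for negative ranks preserves all the numbers involved. A formal curve of rank $-1$ has $(d,v,s)=(16,0,0)$ and charge $0$, and it frees one vector of $\so(N)$. This is the effect of raising the self-intersection by one. A formal curve of rank $-2$ has $(7,-7,0)$ and charge $-1$, and it frees two vectors. Combined with $\so(N)$ for $N=8,7,6$ it gives
\begin{equation}
(n_H-n_V,\ n_V,\ h^\vee)=(-5,21,5),\quad(-7,14,4),\quad(-8,8,3),
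\end{equation}
which are the values for $\so(7)$, $\fg_2$, $\su(3)$ on a $-3$ curve.

\paragraph{The other heads:}
We evaluate both truncated quivers at $\xi$:
\begin{equation}
\begin{array}{l|ccc|c|c}
\text{case}&u&y&K&(d,v,s)^D&(d,v,s)^A\\\hline
\text{1a}&3&7&1/2&(75,66,6)&(125,92,14)\\
\text{1b}&3&7&17/2&(79,70,7)&(125,92,14)\\
\text{1c}&3&7&129/2&(107,98,14)&(125,92,14)\\
\text{1d}&3&6&7/2&(62,47,3)&(96,57,7)\\
\text{1e}&3&6&71/2&(78,63,7)&(96,57,7)\\
\text{1f}&4&7&4&(63,54,3)&(101,64,7)\\
\text{1g}&4&7&36&(79,70,7)&(101,64,7)\\
3&2\ell&\ell+1&4&(M^2+30,M^2-1,0)&(2\ell^2+15\ell+29,2\ell^2+\ell,0)\\
4,\ x_1=1/2&-4&0&5&(30,0,0)&(6,1,0)\\
4,\ x_1=3/2&4&4&5&(47,21,0)&(68,15,0)\\
5,\ x_1=2/3&-3&0&9/2&(30,0,0)&(10,1,0)\\
5,\ x_1=4/3&3&3&9/2&(43,14,0)&(57,8,0)\\
5,\ x_1=2&9&10&9/2&(74,78,0)&(140,91,1)
\end{array}
\end{equation}
Here $M=\ell+2$. In the two rows with $\xi<0$ the type-A quiver has not yet begun. Its entry is defined so that the general increment at $x_1$ reproduces \eqref{first}.

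Every row satisfies \eqref{so}, and in every row the head gives its last curve the charge $y+1$. So \eqref{sp} holds at $x=L$, where it coincides with \eqref{target}.

\subsection{The type-A identity}

It remains to show that \eqref{first} and \eqref{Astep} sum to \eqref{inflow} for $\bZ_k$, with $z$ given by \eqref{z}. This is the formula that \cite{MOTZ} inferred from examples. As we need it for infinitely many labels, we give a proof. In this subsection $k$ may be odd, and $L\ge\lambda_1$. Let $E$ be the quiver triple minus the inflow triple.

\paragraph{The cyclic sums:}
The standard cosecant sums are
\begin{equation}
e_1=\frac{k^2-1}{24k},\qquad e_2=\frac{k^2+11}{60}\,e_1,\qquad e_3=\frac{2k^4+23k^2+191}{5040}\,e_1.
\end{equation}
We have $\eta_j=\sum_{\alpha>0}f_j(\vev{w,\alpha})$, where
\begin{equation}
f_j(n)=\frac1k\sum_{l=1}^{k-1}\frac{\cos(2\pi ln/k)-1}{(2-2\cos(2\pi l/k))^j}.
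\end{equation}
The second difference of $f_1$ is $1/k$ for $0<n<k$, and $f_1(0)=f_1(k)=0$. The second difference of $f_{j+1}$ is $-f_j-2e_j$, with $f_{j+1}(0)=0$ and $f_{j+1}(1)=-e_j$. Thus for $0\le n\le k$,
\begin{equation}
\begin{aligned}
f_1&=\frac{n^2}{2k}-\frac n2,\qquad
f_2=-\frac{n^2(n^2-1)}{24k}-e_1n^2+\frac12\binom{n+1}3,\\
f_3&=\frac{n^2(n^2-1)(n^2-4)}{720k}+\frac{e_1n^2(n^2-1)}{12}-e_2n^2-\frac12\binom{n+2}5.
\end{aligned}\label{fj}
\end{equation}

Put $q=\vev{w,w}/2$ and $S_{2j+1}=\sum_{\alpha>0}\binom{\vev{w,\alpha}+j}{2j+1}$. The only Weyl invariants of $E_8$ of degree below eight are polynomials in $q$. Evaluating on a root, we find that the sums of $\vev{w,\alpha}^2$, $\vev{w,\alpha}^4$, $\vev{w,\alpha}^6$ over positive roots are $60q$, $72q^2$, $120q^3$. Therefore
\begin{equation}
\begin{aligned}
\eta_1&=\frac{30q}k-\frac{S_1}2,\qquad\eta_2=-\frac{6q^2-5q}{2k}-60qe_1+\frac{S_3}2,\\
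\eta_3&=\frac{q(q-1)(q-2)}{6k}+(6q^2-5q)e_1-60qe_2-\frac{S_5}2.
\end{aligned}\label{eta}
\end{equation}

\paragraph{$E$ does not depend on $L$:}
Raising $L$ by one sends $z$ to $z+k$. The change of \eqref{inflow} is \eqref{Astep} with $u=k$, $m=0$ and $y=z+(k+1)/2$, which is also the change of the quiver.

\paragraph{$E$ does not depend on $\lambda_1$:}
Take $L=\lambda_1$, so that $z=k+(k^2+1)/2-q$. Substituting \eqref{eta} in \eqref{inflow}, the terms in $1/k$ cancel. With $h=k+1$ we obtain
\begin{equation}
\begin{aligned}
d&=\tfrac12h(h+59)-1-\tfrac12S_1,\\
v&=\tfrac73h^3-\tfrac12h^2+\tfrac{49}6h-12qh+1+S_3,\\
s&=\tfrac1{120}(3h^5+25h^3+92h)-\tfrac16q(h^3+8h)+\tfrac12q^2h-\tfrac12S_5.
\end{aligned}
\end{equation}
In terms of $y_j=\frac12j(j+1)+1-q$ this reads
\begin{equation}
(d,v,s)=\sum_{j=0}^k\Bigl(j+30,\ j^2-2+12y_j,\ \tfrac12y_j(y_j+1)\Bigr)+\Bigl(-1-\tfrac12S_1,\ 1+S_3,\ -\tfrac12S_5\Bigr).\label{ref}
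\end{equation}
The terms $S_j$ correspond to the decoupled modes of \cite{BBL}.

Now raise $\lambda_1$ and $k$ by one. This leaves $w$ unchanged, so \eqref{ref} gains only the term $j=k+1$. The quiver gains one curve with $u=k+1$, $m=1$ and $y=y_{k+1}$, which contributes the same amount.

\paragraph{$E$ is symmetric in the branes:}
Fix $x_0$, $u(0)$ and the number of branes, so that $k=u(0)+\sum\lambda_i$. For $L\ge\lambda_1\ge\lambda_2\ge\dots\ge x_0$ both triples are rational functions of $L$ and the $\lambda_i$. On the quiver side we use
\begin{equation}
\sum_{x>x_0}um=\frac{k^2-u(x_0)^2}2+\frac12\sum_{x>x_0}m^2,\qquad
y(x)=k\bigl(x+\tfrac12\bigr)+1-\frac12\sum_i\lambda_i^2+\sum_{\lambda_i\ge x}\binom{\lambda_i-x}2.
\end{equation}
All terms are then manifestly symmetric, except for the cross terms
\begin{equation}
\sum_{i<j}\ \sum_{x_0<x\le\lambda_j}\left(1,\ \ 2(\lambda_i-x)(\lambda_j-x),\ \ \binom{\lambda_i-x}2\binom{\lambda_j-x}2\right).
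\end{equation}
The inner sum is a polynomial in $\lambda_i,\lambda_j$, and exchanging the two only changes its upper limit. With $n=\lambda_i-\lambda_j$, its antisymmetric part is
\begin{equation}
-\frac12\sum_{l=1}^n\left(1,\ -2l(n-l),\ \binom{n-l}2\binom{l+1}2\right)=\left(-\frac n2,\ \binom{n+1}3,\ -\frac12\binom{n+2}5\right).\label{anti}
\end{equation}

On the inflow side $z$ is symmetric. Up to sign and modulo $k$, the values of $\vev{w,\alpha}$ are the $\lambda_i-\lambda_j$ together with
\begin{equation}
\lambda_i+\lambda_j,\quad\tfrac12\Bigl(k+\sum\pm\lambda_i\Bigr)\quad\text{(eight branes)},\qquad\quad\lambda_i+\lambda_j+\lambda_l\quad\text{(nine branes)}.\label{others}
\end{equation}
All of them lie in $[0,k]$, so \eqref{fj} applies. The values \eqref{others} give symmetric sums. These do not depend on the chirality of the spinor, that is on $t$, because $f_j$ has degree less than eight. The remaining antisymmetric terms come from the odd part of $(f_1,2f_2,f_3)$ at $n=\lambda_i-\lambda_j$, which is exactly \eqref{anti}. So $E$ is symmetric.

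\paragraph{$E$ vanishes:}
A symmetric rational function that is independent of $\lambda_1$ is constant. It suffices to test one configuration for each first curve.

For $x_0=u(0)=0$ and eight branes take $w=0$, where \eqref{ref} is the quiver term by term. Nine branes with $x_0=0$ reduce to this family on setting $\lambda_9=0$. Otherwise put all branes at $x_0=L$, so that the quiver is a single curve:
\begin{equation}
\begin{array}{c|c|c|l|c}
&k&q&\vev{w,\alpha}>0\ \text{(multiplicity)}&(S_1,S_3,S_5)\\\hline
\usp(2\ell)&2\ell&2\ell^2&\ell\,(64),\ 2\ell\,(14)&\bigl(46k,\ \frac{11k^3-23k}3,\ \frac{8k^5-55k^3+92k}{60}\bigr)\\
\su(3)&3&4&1\,(56),\ 2\,(28),\ 3\,(8)&(136,60,8)\\
\su(4)&4&7&1\,(42),\ 2\,(35),\ 3\,(14),\ 4\,(7)&(182,161,56)\\
\su(6)&6&16&2\,(56),\ 4\,(28),\ 6\,(8)&(272,616,616)
\end{array}
\end{equation}
Inserting these in \eqref{ref} gives the four rows of \eqref{first}. Hence $E=0$, and Theorem~\ref{thm3} is proved.

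\subsection{The Higgs branch and the torus compactification}

The number $d$ is the quaternionic dimension of the Higgs branch at the fixed point. The instanton moduli space on the resolved ALE space has dimension $30\int\tr F\wedge F+\eta_1$ \cite[Sec.~2.2]{MOTZ}. The first line of \eqref{inflow} therefore says
\begin{equation}
d=\dim_{\mathbb H}\mathcal M^{\rm inst}+\tfrac14(k+4)^2.
\end{equation}
The last term is $(\dim\fg+\mathrm{rank}\,\fg)/2$. This is the dimension required for $\mathcal M^{\rm inst}$ to be the hyperk\"ahler quotient by $\mathrm{SO}(k+4)$ of the Higgs branch times a regular orbit, as proposed for type A in \cite{MOTZ}.

The formulas of \cite{OSTY2} also give the central charges of the $T^2$ compactification for every holonomy, whether or not it is of class S:
\begin{equation}
a_{\rm 4d}=\frac d{24}+\frac v4,\qquad c_{\rm 4d}=\frac d{12}+\frac v4.
\end{equation}

\section{Examples}
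\label{sec:ex}

We write a Kac label as a sum of nodes, so that $1+1+2'$ means $n_1=2$, $n_{2'}=1$.

\subsection{The case of $k=2$}

The proof of Theorem~\ref{thm1} also applies to $k=2$, where $\Gamma=\bZ_4$ and the answer is known. The labels $1+1$, $2$ and $2'$ admit three, four and three paintings. By \eqref{satake} the unbroken algebras are
\begin{equation}
\begin{array}{c|l}
1+1&\fe_8,\quad\fe_7\oplus\su(2),\quad\so(16)\\
2&\su(8)\oplus\su(2),\quad\fe_6\oplus\su(2)\oplus\fu(1),\quad\so(12)\oplus\su(2)\oplus\fu(1),\quad\fe_7\oplus\fu(1)\\
2'&\so(10)\oplus\so(6),\quad\so(14)\oplus\fu(1),\quad\fu(8)
\end{array}
\end{equation}
These are the algebras of the ten ordinary Kac labels of $\bZ_4$.

\subsection{The case of $k=4$}

Here $\Gamma$ is the quaternion group, and the tail is always $1\ \cv{\so(8)}4\ 1\cdots$. There are 26 painted labels. The seven marked with a star represent two conjugacy classes each, so there are 33 classes of homomorphisms. They give 19 quivers:
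\[
\begin{array}{l|l|l}
\text{head}&\text{unbroken algebra}&(\un n;\ I)\\\hline
1\ \,2\ \cv{\su(2)}2\ \cv{\fg_2}3&\fe_8&(1{+}1{+}1{+}1;\ E_8)\\
1\ \cv{\su(2)}2\ \cv{\fg_2}3&\fe_7&(1{+}1{+}2;\ E_7)\\
1\ \cv{\su(2)}2\ \cv{\so(7)}3&\fe_7\oplus\su(2)&(1{+}1{+}1{+}1;\ D_4),\ \ (2{+}2;\ 1,E_7)^*\\
1\ \cv{\su(3)}3&\fe_6\oplus\fu(1)^2&(2{+}2;\ D_4)\\
1\ \cv{\fg_2}3&\ff_4\oplus\su(2)&(1{+}3;\ 2,D_4)\\
\cv{\usp(2)}1\ \cv{\fg_2}3&\so(13)&(1{+}1{+}2';\ D_6)\\
1\ \cv{\so(7)}3&\so(9)\oplus\usp(4)&(1{+}1{+}2';\ 3',4'),\ \ (4;\ 1,3,D_4)^*\\
\cv{\usp(2)}1\ \cv{\so(7)}3&\so(12)\oplus\su(2)&(1{+}1{+}2;\ 3,5,3'),\ \ (2{+}2';\ 1,D_6)^*\\
\cv{\usp(4)}1\ \cv{\so(7)}3&\so(16)&(1{+}1{+}1{+}1;\ \emptyset),\ \ (2'{+}2';\ D_8)^*\\
1\ \cv{\so(8)}3&\so(8)\oplus\su(2)^3&(2{+}2';\ 1,3',4')\\
\cv{\usp(2)}1\ \cv{\so(8)}3&\so(12)\oplus\su(2)^2&(2'{+}2';\ D_4),\ \ (2{+}2;\ 1,3,5,3')^*\\
1\ \cv{\so(8)}4\ 1&\so(8)^2&(2'{+}2';\ \emptyset)\\
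2&\so(8)\oplus\su(2)&(4';\ 2')\\
\cv{\su(2)}2&\so(7)\oplus\su(2)^3&(4;\ 5,3')\\
\cv{\su(3)}2&\fu(6)\oplus\fu(1)&(2{+}2';\ 3,5,4')\\
\cv{\su(4)}2&\fu(8)&(2{+}2;\ \emptyset),\ \ (2'{+}2';\ 1,3,5,3')^*\\
\cv{\fg_2}2&\usp(8)&(1{+}3';\ 2,4,6,2')\\
\cv{\so(7)}2&\usp(8)\oplus\su(2)&(1{+}3;\ 2),\ \ (4';\ 1,3,5,3',2')^*\\
\cv{\so(8)}2&\usp(4)^3&(4;\ 1,3)
\end{array}
\]
Each quiver comes from one class or from three, as expected from triality. For the head $\cv{\su(2)}2$, Frey and Rudelius \cite{FR} noted that the E-string might leave either $\su(2)^3$ or $\usp(4)$ unbroken. The classification selects the former.

\subsection{A family with non-abelian image}

Take $k=6j$, $n_{3'}=2j$ and no black nodes. The image of $\rho$ is the symmetric group $S_3$, and the unbroken algebra is $\so(9)$. All nine branes sit at $2j/3$. For $j=1,2,3$ the algorithm gives the three heads of Case 5:
\begin{equation}
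2\ \ \underset{[\so(9)]}{\cv{\usp(2)}1}\ \cv{\so(10)}4\cdots,\qquad
\cv{\fg_2}2\ \ \underset{[\so(9)]}{\cv{\usp(8)}1}\ \cv{\so(16)}4\cdots,\qquad
\cv{\so(13)}2\ \ \underset{[\so(9)]}{\cv{\usp(14)}1}\ \cv{\so(22)}4\cdots.
\end{equation}

Let us check Theorem~\ref{thm3} directly for $j=1$ and $L=8/3$. The quiver has four curves, $n_H=40$ and $n_V=51$, and the charges are $2,2,3,15$. By \eqref{dvs},
\begin{equation}
(d,v,s)=(105,311,132).
\end{equation}
On the other side $g=12$, $z=41/2$ and $C=529/24$. The non-trivial elements of $\Gamma$ have $(2-\chi_{\mathbf2},\chi_\rho)=(1,-4)$, $(3,-4)$, $(4,248)$, $(2,-8)$, with multiplicities $2,2,1,6$. Hence
\begin{equation}
(e_1,e_2,e_3)=\Bigl(\frac{71}{288},\frac{545}{3456},\frac{4907}{41472}\Bigr),\qquad(\eta_1,\eta_2,\eta_3)=\Bigl(-60,-\frac{118}3,-\frac{268}9\Bigr),
\end{equation}
and \eqref{inflow} again gives $(105,311,132)$.

\end{document}
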